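# The replicator–mutator equation with arbitrary fitness: uniqueness up to dimension four and sharp thresholds beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfaro and Veruete solved the replicator–mutator equation on the line for polynomial confining fitness. We treat an arbitrary locally bounded fitness $W$ on $\mathbb R^d$ and an arbitrary initial probability measure. For $d\le4$ we prove uniqueness, an explicit formula and an exact existence criterion, with no assumption on $W$ at infinity. For $d\ge5$ uniqueness can fail, and we determine exactly which nondecreasing radial upper bounds on $W$ guarantee it. The threshold is about $\exp\exp|x|^2$ for $d=5$ and about $\exp|x|^2$ for $d\ge6$.

## 1. Introduction

We study

$$\partial_tu=\sigma^2\Delta u+(W(x)-\bar u(t))u,\qquad \bar u(t)=\int_{\mathbb R^d}Wu(t)\,dx,\qquad u(0)=\mu. \tag{1}$$

### Previous results

Alfaro and Veruete [3, Theorem 3.4 and Corollary 3.5] take $d=1$, a polynomial $W=-x^{2s}+\cdots$ and a bounded initial density. They prove existence, uniqueness, an eigenfunction expansion and convergence to the normalised ground state. The best related results I know are the following.

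* **Fitness bounded above.** Here uniqueness follows from classical linear theory. Long-time behaviour for confining potentials in $\mathbb R^d$ is treated by Guillin, Lu, Nectoux and Wu [9] and by Dai and Wang [7]. Without confinement, Wang, Kolb, Roberts and Steinsaltz [13] prove convergence from point masses when there is a smooth positive ground state in $L^1\cap L^2$.
* **Fitness unbounded above.** Alfaro and Carles [1, 2] solve the cases $W=x$ and $W=x^2$ explicitly. Bo and Liao [4] construct a weak solution in any dimension by the Feynman–Kac formula. For a class of fitness functions they deduce uniqueness from a particle approximation.
* **The linear equation $\partial_tv=\Delta v+Wv$.** The uniqueness theorems restrict the potential, for instance by roughly quadratic growth (Ishige and Murata [10]) or by form boundedness (Zhang [14]).

For Fokker–Planck equations with arbitrary drift, Bogachev, Krasovitskii and Shaposhnikov [5] showed that probability solutions are always unique if and only if $d=1$. We answer the corresponding question for (1).

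### Setting

Throughout, $W$ is Borel and locally bounded, and $\mu$ is a probability measure. Rescaling $x$, we take $\sigma=1$ and put $L=\Delta+W$. Adding a constant to $W$ does not change (1).

A **solution on $[0,T)$** is a measurable function $u\ge0$ such that, for every $t\in(0,T)$ and $\varphi\in C_c^\infty(\mathbb R^d)$,

$$\int u(t)=1,\qquad \int_0^t\!\!\int|W|u<\infty,\qquad \int u(t)\varphi=\int\varphi\,d\mu+\int_0^t\!\!\int u\,(L\varphi-\bar u\varphi).$$

The second condition gives $\bar u$ a meaning. For $W$ bounded above it is equivalent to the condition $\int_0^t|\bar u|<\infty$ of [3]. No $L^2$ or pointwise bound is imposed.

A **stationary solution** is a probability density $u_*$ with $Wu_*\in L^1$ and $Lu_*=\Lambda u_*$ for a constant $\Lambda$. Testing with cutoffs gives $\Lambda=\int Wu_*$.

Let $k^R$ be the Dirichlet heat kernel of $L$ in the ball $B_R$, and let $k=\lim_{R\to\infty}k^R\in(0,\infty]$. Define

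$$S_t\mu(x)=\int k(t,x,y)\,\mu(dy),\qquad T^*(\mu)=\sup\Big\{t\ge0:\int_0^t\!\!\int W^+S_s\mu\,dx\,ds<\infty\Big\}.$$

Define $S^R_t$ in the same way from $k^R$. If $W$ is bounded above, then $T^*(\mu)=\infty$ for every $\mu$.

For a nondecreasing function $M:[0,\infty)\to[e^e,\infty)$, consider the condition

$$\int_1^\infty\frac{R\,dR}{\ell_d(M(R))}=\infty,\qquad \ell_d(M)=\begin{cases}1,&d\le4,\\ \log\log M,&d=5,\\ \log M,&d\ge6.\end{cases} \tag{2}$$

It is unaffected by rescaling $x$.

### New results

**Theorem 1 (well-posedness).** Suppose that $W(x)\le M(|x|)$ for some $M$ satisfying (2). *For $d\le4$ this is no restriction on $W$.* Then (1) has a solution on $[0,T)$ if and only if $T\le T^*(\mu)$. The solution is unique and equals

$$u(t,x)=\frac{S_t\mu(x)}{\int S_t\mu}. \tag{3}$$

It is positive and continuous for $t>0$. The numerator is smooth if $W$ is smooth.

**Theorem 2 (sharpness).** Let $d\ge5$, and let $M$ be any nondecreasing function for which (2) fails. There is a smooth $W$ with $W(x)\le M(|x|)$ such that:

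* every compactly supported $\mu$ has a continuum of global solutions, all classical for $t>0$;
* there is a continuum of stationary solutions.

Thus the bound $W(x)\le M(|x|)$ guarantees uniqueness **if and only if** (2) holds. For $d\ge6$, growth $\exp(R^2\log R)$ is allowed and $\exp(R^2\log^2R)$ is not. For $d=5$ the same holds with one more exponential.

**Theorem 3 (equilibrium).**

(a) If $d\le4$, there is at most one stationary solution, whatever $W$ is.

(b) Let $u_*$ be a stationary solution. Suppose that $d\le3$, or more generally that $W$ is as in Theorem 1 and $u_*\in L^2$. Then for every compactly supported $\mu$ the solution is global and

$$\int(1+|W|)\,|u(t)-u_*|\longrightarrow0\qquad(t\to\infty).$$

These results have content for arbitrarily fast growth of $W$. For example, let $b\ge0$ be a smooth bump on $\mathbb R$ with $b''(0)<0$, let $\varepsilon_j>0$ be summable, and take

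$$u_*\propto e^{-x^2}+\sum_{j\ge1}\varepsilon_j^3\,b\big((x-j)/\varepsilon_j^2\big).$$

This is a stationary solution for $W=-u_*''/u_*$, and $W(j)\ge c/\varepsilon_j$ for large $j$.

The existence part of Theorem 1 is essentially the construction of [4]. The new parts are uniqueness, its exact range of validity, and Theorem 3 for fitness unbounded above. Section 6 recovers the series formula and the convergence theorem of [3].

The critical dimension has a simple explanation. Non-uniqueness requires mass to arrive from infinity, and the cheapest route is a thin tube around a line. The Newtonian potential of a line is $|y|^{3-d}$, with $y\in\mathbb R^{d-1}$. It fails to be locally square integrable exactly when $d\ge5$.

## 2. Reduction to the linear equation

We use two groups of standard facts; see [6, 11].

**(F1)** An $L^1_{\rm loc}$ distributional solution of $\partial_tv=Lv$ has $\partial_tv,\nabla^2v\in L^p_{\rm loc}$ for all $p<\infty$. In particular $v$ and $\nabla v$ are continuous. The supremum of $|v|$ on a compact set is bounded by a constant times its $L^1$ norm on a neighbourhood. The solution is smooth if $W$ is, and the comparison principle holds in bounded cylinders. Stationary solutions are strictly positive.

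**(F2)** The kernels $k^R$, extended by zero, are continuous for $t>0$, symmetric, positive in $B_R\times B_R$ and increasing in $R$. Let $X$ be Brownian motion with generator $\Delta$, and let $A_t=\int_0^tW(X_s)\,ds$. Then $\int\varphi\,S_t\mu=\mathbb E_\mu[e^{A_t}\varphi(X_t)]$ for $\varphi\ge0$.

Call $v\ge0$ a **linear solution** on $[0,T)$ if, for every $t\in(0,T)$ and $\varphi\in C_c^\infty$,

$$\int_0^t\!\!\int(1+|W|)v<\infty,\qquad \int v(t)\varphi=\int\varphi\,d\mu+\int_0^t\!\!\int v\,L\varphi. \tag{4}$$

**Lemma 4.**

(a) Every linear solution satisfies $v(t)\ge S_t\mu$ and $m(t):=\int v(t)=1+\int_0^t\!\int Wv$.

(b) The map $v\mapsto v/m$ is a bijection from linear solutions onto solutions of (1).

(c) $S_t\mu$ is a linear solution on $[0,T^*(\mu))$.

*Proof.* (a) By comparison, $v(t)\ge S^R_{t-\varepsilon}v(\varepsilon)$. By (4), $v(\varepsilon)\to\mu$ vaguely as $\varepsilon\to0$. Let $\varepsilon\to0$ and then $R\to\infty$. The mass identity follows by testing (4) with cutoffs $\varphi(x/R)$.

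(b) This is the change of unknown used in [3]. By (a), $m$ is positive and locally absolutely continuous, with $m(0)=1$. The function $u=v/m$ has $\bar u=m'/m$, and it solves (1) by the product rule. The inverse map is $v=u\exp\int_0^t\bar u$.

(c) Along each path,

$$e^{A_t}+\int_0^tW^-(X_s)e^{A_s}ds=1+\int_0^tW^+(X_s)e^{A_s}ds.$$

Taking expectations gives

$$\int S_t\mu+\int_0^t\!\!\int W^-S_s\mu=1+\int_0^t\!\!\int W^+S_s\mu. \tag{5}$$

So the integrability condition in (4) holds for $t<T^*(\mu)$. The identity in (4) holds for $S^R_t\mu$ when $\operatorname{supp}\varphi\subset B_R$, and it passes to the limit by dominated convergence. By (F1), the convergence $S_t^R\mu\to S_t\mu$ is locally uniform in $(0,T^*(\mu))\times\mathbb R^d$. ∎

If a solution exists on $[0,T)$, parts (a) and (b) give $T\le T^*(\mu)$. Hence Lemma 4 and (F1) prove all of Theorem 1 except uniqueness.

## 3. Uniqueness

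### 3.1. An $L^2$ bound outside shells of finite total width

The exceptional set below is chosen as in Cartan's lemma in potential theory.

**Lemma 5.** Let $\Phi\ge0$ belong to $W^{2,p}_{\rm loc}$ for all $p<\infty$. Suppose that

$$-\Delta\Phi\le Q\Phi,\qquad 0\le Q(x)\le M(|x|),\qquad (1+Q)\Phi\in L^1,$$

where $M\ge e^e$ is nondecreasing. Then there is a Borel set $E\subset[0,\infty)$, whose complement has finite measure, such that $\Gamma=\{x:|x|\in E\}$ satisfies

$$\int_{\Gamma\cap B_R}\Phi^2\le C\exp\big(d\,\ell_d(M(R+1))\big)\qquad\text{for all }R>0. \tag{6}$$

*Proof.* Define a finite measure on $\mathbb R$ by $\nu(I)=\int_{|x|\in I}Q\Phi$, and put

$$E=\{a\ge0:\ \nu((a-r,a+r))\le r\text{ for all }r>0\}.$$

By the weak type $(1,1)$ maximal inequality, $[0,\infty)\setminus E$ has finite measure.

Let $b_r(x)=\int_{B(x,r)}Q\Phi$. We have $b_r\le r$ on $\Gamma$, and $\int b_r=|B_1|r^d\nu(\mathbb R)$. Therefore

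$$\|b_r\|_{L^2(\Gamma)}\le Cr^{(d+1)/2}. \tag{7}$$

Let $\Phi_r(x)$ be the average of $\Phi$ over $B(x,r)$. Integration by parts gives

$$\partial_r\Phi_r(x)=\frac r{2|B_1|}\int_{B_1}(1-|\xi|^2)\,\Delta\Phi(x+r\xi)\,d\xi\ \ge\ -Cr^{1-d}b_r(x).$$

Put $r_0=M(R+1)^{-1/2}<1$. The function $\Phi(x)e^{x_{d+1}/r_0}$ is subharmonic in $B_{R+1}\times\mathbb R$. Its mean value inequality on balls of radius $r_0$ gives $\Phi\le C\Phi_{r_0}$ in $B_R$, with $C=C(d)$. Hence, in $B_R$,

$$\Phi\le C\Phi_1+C\int_{r_0}^1r^{1-d}b_r\,dr.$$

Since $\Phi\in L^1$, we have $\Phi_1\in L^1\cap L^\infty$. Minkowski's inequality and (7) give

$$\|\Phi\|_{L^2(\Gamma\cap B_R)}\le C+C\int_{r_0}^1r^{(3-d)/2}\,dr.$$

The last integral is bounded for $d\le4$. It equals $\frac12\log M(R+1)$ for $d=5$, and is at most $CM(R+1)^{(d-5)/4}$ for $d\ge6$. ∎

With $E$ as in the lemma, define

$$\varrho(x)=\big|E\cap[0,|x|]\big|,\qquad \chi_R=\min\{1,(3-\varrho/R)^+\}.$$

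The function $\varrho$ is Lipschitz, and for some constant $c_0$,

$$|x|-c_0\le\varrho(x)\le|x|,\qquad |\nabla\varrho|\le\mathbf 1_\Gamma,\qquad |\nabla\chi_R|\le R^{-1}\mathbf 1_{\Gamma\cap\{2R<\varrho<3R\}}\quad\text{a.e.} \tag{8}$$

So the cutoffs $\chi_R$ have compact support, and they vary only where (6) gives control.

### 3.2. An energy inequality without the potential

Let $v$ be a linear solution on $[0,T)$. Put $\eta(t)=v(t)-S_t\mu\ge0$, and extend $\eta$ by zero to $t\le0$. By (4), $\eta$ solves $\partial_t\eta=L\eta$ in distributions on $(-\infty,T)\times\mathbb R^d$, so (F1) applies to it. Again by (4), the function $V(t)=\int_{-\infty}^t\eta(s)\,ds$ satisfies

$$\partial_tV=LV=\eta\ge0.$$

We must show that $V=0$. The quadratic form of $L$ need not be bounded above, so the usual energy estimate is unavailable. We therefore work on the set where $\partial_tV<\lambda V$. For $\lambda>0$ put

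$$\zeta=e^{-\lambda t}(\lambda V-\eta)^+.$$

**Lemma 6.** If $\psi(t,x)$ is Lipschitz and compactly supported in $x$, then for a.e. $t$,

$$\frac12\frac d{dt}\int\psi^2\zeta^2\le\int\zeta^2\big(\psi\,\partial_t\psi+|\nabla\psi|^2\big).$$

*Proof.* The function $Z=e^{-\lambda t}(\lambda V-\eta)$ solves $\partial_tZ=(L-\lambda)Z$. Multiply by $\psi^2\zeta$ and integrate, as (F1) permits. With $\xi=\psi\zeta$, this gives

$$\frac12\frac d{dt}\int\psi^2\zeta^2=\int\zeta^2\big(\psi\,\partial_t\psi+|\nabla\psi|^2\big)+\int\big((W-\lambda)\xi^2-|\nabla\xi|^2\big).$$

It remains to show that the last integral is nonpositive. Testing $-\Delta V=WV-\eta$ with $\xi^2/(V+\varepsilon)$ gives

$$\int\frac{WV-\eta}{V+\varepsilon}\,\xi^2=\int\Big(\frac{2\xi\,\nabla\xi\cdot\nabla V}{V+\varepsilon}-\frac{\xi^2|\nabla V|^2}{(V+\varepsilon)^2}\Big)\le\int|\nabla\xi|^2.$$

Where $\xi\ne0$ we have $0\le\eta<\lambda V$, and in particular $V>0$. So the left side is at least $\int(W-\lambda)\frac V{V+\varepsilon}\xi^2$. This tends to $\int(W-\lambda)\xi^2$ as $\varepsilon\to0$. ∎

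### 3.3. End of the proof of Theorem 1

We adapt Grigor'yan's proof of the Täcklind uniqueness class [8, §9], using $\varrho$ in place of the distance.

Fix $\tau\in(0,T)$ and put $\Phi=V(\tau)$. Then $-\Delta\Phi\le W^+\Phi$, and $(1+W^+)\Phi\in L^1$ by (4). So Lemma 5 applies with $Q=W^+$. Also $0\le\zeta\le\lambda\Phi$ for $0\le t\le\tau$, and $\zeta=0$ for $t\le0$. Set

$$I(R,t)=\int_{\varrho\le R}\zeta(t)^2.$$

Let $R\ge c_0+1$, $t_1\le\tau$ and $\delta>0$. For $t\in[t_1-\delta,t_1]$, take

$$\psi=\chi_Re^h,\qquad h=-\frac{((\varrho-R)^+)^2}{8(t_1+\delta-t)}.$$

Since $\partial_th+2|\nabla h|^2\le0$, (8) gives

$$\psi\,\partial_t\psi+|\nabla\psi|^2\le2e^{2h}|\nabla\chi_R|^2\le2R^{-2}e^{-R^2/(8\delta)}\,\mathbf 1_{\Gamma\cap B_{3R+c_0}}.$$

Integrating Lemma 6 in time and using (6), we obtain

$$I(R,t_1)\le I(3R,t_1-\delta)+C\lambda^2\tau R^{-2}\exp\Big(d\,\ell_d(M(4R))-\frac{R^2}{8\delta}\Big).$$

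Choose $\delta=\delta(R)=R^2/\big(8d\,\ell_d(M(4R))\big)$, so that the exponential equals $1$.

Now iterate along the radii $3^jR$. By (2) and the monotonicity of $M$, we have $\sum_j\delta(3^jR)=\infty$. After finitely many steps the time is negative, and there $I=0$. Hence

$$I(R,t_1)\le C\lambda^2\tau\sum_{j\ge0}(3^jR)^{-2}.$$

Letting $R\to\infty$ gives $\zeta(t_1)=0$. Thus $\lambda V\le\eta$ for every $\lambda>0$, which forces $V=0$. So $v(t)=S_t\mu$, and Lemma 4(b) completes the proof. ∎

## 4. Stationary solutions

**Lemma 7.** Let $d$ and $W$ be arbitrary, and let $u_*$ be a stationary solution with $\Lambda=0$. If $\operatorname{supp}\mu\subset B_a$, then $T^*(\mu)=\infty$ and

$$S_t\mu(x)\le Cu_*(x)\qquad\text{whenever }t\ge1\text{ or }|x|>a+2.$$

*Proof.* By comparison, $S^R_tu_*\le u_*$. Since $u_*$ is positive and continuous,

$$\int_{B_{a+1}}k^R(t,x,y)\,dy\le Cu_*(x).$$

For $R>a+2$, the function $(t,y)\mapsto k^R(t,x,y)$ solves the linear equation in $(0,\infty)\times B_{a+1}$. If $|x|>a+2$, its extension by zero solves it in $\mathbb R\times B_{a+1}$. By (F1), $k^R(t,x,y)\le Cu_*(x)$ for $y\in B_a$ in the stated range, uniformly in $R$. This proves the bound.

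Moreover $\int u_*S_t\mu\le\int u_*\,d\mu$ by symmetry, so $\int_{B_{a+2}}S_t\mu$ is bounded in $t$. Together with $W^+u_*\in L^1$, these estimates show that $\int W^+S_t\mu$ is bounded in $t$. ∎

**Proof of Theorem 3(a).** Let $u_1,u_2$ be stationary solutions with $\Lambda_1\ge\Lambda_2$. Apply Lemma 5 to $\Phi=u_1$ and $Q=(W-\Lambda_1)^+$. Since $d\le4$, it gives $u_1\in L^2(\Gamma)$.

For compactly supported Lipschitz $\xi$, testing $Lu_i=\Lambda_iu_i$ with $\xi^2/u_i$ gives Jacobi's identity

$$\int\big(|\nabla\xi|^2+(\Lambda_i-W)\xi^2\big)=\int u_i^2\,|\nabla(\xi/u_i)|^2.$$

Take $\xi=\chi_Ru_1$ for both values of $i$. Then

$$\int u_2^2\,|\nabla(\chi_Ru_1/u_2)|^2\le\int u_1^2\,|\nabla\chi_R|^2\le R^{-2}\int_\Gamma u_1^2\longrightarrow0.$$

So $u_1/u_2$ is constant, and the constant is $1$. ∎

**Proof of Theorem 3(b).** Subtract $\Lambda$ from $W$. Then $(1-\Delta)u_*\in L^1$, so $|\hat u_*(\xi)|\le C(1+|\xi|^2)^{-1}$. Thus $u_*\in L^2$ is automatic for $d\le3$.

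By uniqueness of linear solutions, $S_tu_*=u_*$. By the Schur test, $(S_t)$ is then a semigroup of self-adjoint contractions on $L^2$.

Put $f=S_1\mu$, so that $f\le Cu_*$ by Lemma 7. The function $N(t)=\|S_{t/2}f\|_2^2$ is nonincreasing, and

$$\|S_tf-S_sf\|_2^2=N(2t)+N(2s)-2N(t+s).$$

Hence $S_tf$ converges in $L^2$ to some $f_\infty$ with $S_1f_\infty=f_\infty$. For $q=f_\infty/u_*$,

$$\iint k(1,x,y)u_*(x)u_*(y)\big(q(x)-q(y)\big)^2=2\|f_\infty\|_2^2-2\langle f_\infty,S_1f_\infty\rangle=0.$$

Since $k>0$, it follows that $f_\infty=\gamma u_*$, with $\gamma=\langle S_1\mu,u_*\rangle/\|u_*\|_2^2>0$. Lemma 7 and dominated convergence now give

$$\int(1+|W|)\,|S_t\mu-\gamma u_*|\to0. \tag{9}$$

Dividing by the mass finishes the proof. ∎

## 5. Proof of Theorem 2

Let $d\ge5$ and $f=\ell_d\circ M$, so that $\int_1^\infty a\,da/f(a)<\infty$. We construct a stationary solution $\phi$ concentrated along a line, such that the diffusion with drift $2\nabla\log\phi$ explodes.

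### Step 1. Regularising the bound

For $z>0$ define $F$ by

$$\frac1{F(z)}=54\int_1^\infty\frac{a^2}{z(z+a)^2}\,\frac{da}{f(a)}.$$

The kernel $\kappa=z^{-1}(z+a)^{-2}$ satisfies $1\le-z\kappa_z/\kappa\le3$ and $0\le z^2\kappa_{zz}/\kappa\le12$. Hence the smooth function $F$ satisfies

$$1\le zF'/F\le3,\qquad z^2|F''|\le18F.$$

Restricting the integral to $[z/2,z]$ gives $F(z)\le f(z)/3$ for $z\ge2$. Fubini's theorem gives

$$\int_0^\infty\frac{z\,dz}{F(z)}=54\int_1^\infty\frac{a\,da}{f(a)}<\infty.$$

Since $F$ is increasing, these facts imply, as $z\to\infty$,

$$\frac F{z^2}\to\infty,\qquad F+F'+|F''|=O(z^3),\qquad \frac1{F'}\to0,\qquad \frac{F''}{F'^2}\to0,\qquad \int^\infty\frac{dz}{F'}<\infty. \tag{10}$$

Choose a smooth even function $w\ge1$ on $\mathbb R$ such that, for large $z$,

$$w=e^F\quad(d=5),\qquad w=F\quad(d\ge6).$$

Put $r=e^{-w}$ and $c=\cosh z$. By (10), for every $N$,

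$$r\,(w+|w'|+|w''|+c)^N\to0\qquad(|z|\to\infty). \tag{11}$$

### Step 2. The fitness

Write $x=(z,y)\in\mathbb R\times\mathbb R^n$, where $n=d-1$. Put

$$\alpha=d-3,\qquad s=r^2+|y|^2,\qquad \theta=r^2/s\in(0,1].$$

Define

$$\phi=c^{-1}s^{-\alpha/2}e^{-c|y|^2},\qquad W_0=-\Delta\phi/\phi.$$

Using $n=\alpha+2$, direct differentiation gives

$$\nabla_y\log\phi=-(\alpha/s+2c)\,y,\qquad \beta:=\partial_z\log\phi=-\tanh z+\alpha w'\theta-c'|y|^2,$$

$$\Delta_y\phi/\phi=-n\alpha\,\theta/s+\big(4\alpha(1-\theta)-2n\big)c+4c^2|y|^2,$$

$$\partial_z^2\phi/\phi=\beta^2-c^{-2}+\alpha w''\theta-2\alpha w'^2\theta(1-\theta)-c|y|^2.$$

*Upper bound.* Since $4c^2\ge c$, these formulas and (11) give $W_0\le Cr^{-2}=Ce^{2w}$. Since $F\le f/3$, this is at most $M(|z|)$ for large $|z|$. Hence $W=W_0-C_1$ satisfies $W(x)\le M(|x|)$ everywhere, for a suitable constant $C_1$. The constant does not affect (1), so from now on we work with $W_0$.

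*Integrability.* By (11), $(w'^2+|w''|)\theta\le Cr/s\le C/|y|$. Therefore

$$1+|W_0|\le C\big[r^2s^{-2}+|y|^{-1}+c(1+c|y|^2)^2\big].$$

Multiply by $c\phi$ and integrate over $y\in\mathbb R^{\alpha+2}$. The three terms are bounded by constant multiples of

$$\int r^2s^{-2-\alpha/2}\,dy,\qquad \int|y|^{-1-\alpha}e^{-|y|^2}dy,\qquad \int c\,|y|^{-\alpha}(1+c|y|^2)^2e^{-c|y|^2}dy.$$

All three integrals are finite, and by scaling they do not depend on $z$. Thus

$$\int(1+|W_0|)\phi\le C\int\frac{dz}{\cosh z}<\infty.$$

After multiplication by a constant, $\phi$ is a stationary solution with $\Lambda=0$.

### Step 3. A Lyapunov function

This step and the next are a form of Khasminskii's explosion test. Let $\mathcal L=\Delta+2\nabla\log\phi\cdot\nabla$, so that $L(\phi q)=\phi\,\mathcal Lq$. For a function $q$ of $z$ alone, $\mathcal Lq=q''+2\beta q'$. Also

$$\mathcal L|y|^2=-2(d-5)+4\alpha\theta-8c|y|^2. \tag{12}$$

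Let $\Omega=\{z>z_0,\ |y|<1/2\}$, with $z_0$ large. On $\overline\Omega$ define

$$G(z)=-6\int_z^\infty\frac{da}{F'(a)},\qquad g=\begin{cases}G-|y|^2,&d\ge6,\\ G-w|y|^2+s\log s,&d=5.\end{cases}$$

We claim that, for $z_0$ large enough,

$$\mathcal Lg\ge1\quad\text{in }\Omega. \tag{13}$$

Below, $o(1)$ refers to $z\to\infty$ and is uniform in $|y|\le1/2$. By (10), $G'\to0$ and $G''\to0$, so

$$\mathcal LG\ge2\alpha G'w'\theta-c|y|^2-o(1). \tag{14}$$

*Case $d\ge6$.* Here $G'w'=6$. By (12) and (14),

$$\mathcal Lg\ge2(d-5)+8\alpha\theta+7c|y|^2-o(1),$$

which proves (13).

*Case $d=5$.* Here $\alpha=2$ and $G'w'=6w$, so (14) becomes

$$\mathcal LG\ge24w\theta-c|y|^2-o(1).$$

In $\Omega$ we have $w'>0$, $\beta\le2w'\theta$, $|y|^2\theta\le r^2$ and $w''=(F''+F'^2)w\le cw$. By (11) and (12),

$$\mathcal L(w|y|^2)=w\,\mathcal L|y|^2+|y|^2(w''+2\beta w')\le8w\theta-7cw|y|^2+o(1).$$

Next, $r^2\le s\le1/e$ in $\Omega$, so $1-2w\le1+\log s\le0$. We also have

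$$\mathcal Ls=8\theta-8c|y|^2+\mathcal L(r^2),\qquad |\nabla s|^2/s\ge4(1-\theta),$$

and $w\,\mathcal L(r^2)=o(1)$ by (11). Hence

$$\mathcal L(s\log s)=(1+\log s)\mathcal Ls+\frac{|\nabla s|^2}s\ge8\theta(1-2w)+4(1-\theta)-o(1)\ge4-16w\theta-o(1).$$

When the three estimates are combined, the terms in $w\theta$ cancel. This leaves $\mathcal Lg\ge4+(7w-1)c|y|^2-o(1)$, which proves (13).

In both cases $g\le G-|y|^2$ on $\overline\Omega$. With $\delta=\min\{1/4,|G(z_0)|\}$, we therefore have

$$g<0\text{ in }\Omega,\qquad g\le-\delta\text{ on }\partial\Omega,\qquad g(z,0)\to0\text{ as }z\to\infty. \tag{15}$$

### Step 4. Non-uniqueness for the Cauchy problem

By Lemma 4, $\eta(t)=\phi-S_t\phi$ lies between $0$ and $\phi$, and it satisfies (4) with zero initial datum for all $t>0$. We show that it is not zero.

The function $p^R=S^R_t\phi/\phi\le1$ solves $\partial_tp^R=\mathcal Lp^R$ in $B_R$ and vanishes on $\partial B_R$. By (13), $1-t-g$ is a supersolution in $\Omega$. By (15), for $t\le\delta$ this supersolution is nonnegative, and it is at least $1$ both at $t=0$ and on $\partial\Omega$. Comparison in $\Omega\cap B_R$ gives $p^R\le1-t-g$. Letting $R\to\infty$, we get

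$$\eta(t)\ge(t+g)\phi\quad\text{in }\Omega,\qquad 0<t\le\delta.$$

By (15), $\eta(t)\not\equiv0$ for each such $t$.

Let $\mu$ be compactly supported. By Lemma 7, the functions

$$v_a=S_t\mu+a\eta,\qquad a\ge0,$$

are distinct global linear solutions. By Lemma 4(b), they give distinct solutions of (1).

Each $v_a$ is smooth for $t>0$ and is bounded by a multiple of $\phi$ outside a fixed ball. So $m'=\int W_0v_a$ is continuous for $t>0$, and these solutions are classical.

### Step 5. Non-uniqueness of stationary solutions

Let $h^R$ solve $\mathcal Lh^R=0$ in $B_R$, with the continuous boundary values $(g+\delta)^+\mathbf 1_\Omega$. Then $0\le h^R\le\delta$. The operator $\mathcal L$ is invariant under $z\mapsto-z$. Comparison in $\Omega\cap B_R$ and in its mirror image gives

$$h^R(z,y)\ge\delta+g(z,y),\qquad h^R(-z,y)\le-g(z,y)\qquad\text{for }(z,y)\in\Omega\cap B_R.$$

By interior estimates, a subsequence converges to a solution $h$ of $\mathcal Lh=0$ on $\mathbb R^d$, with $0\le h\le\delta$. By (15), $h(z,0)$ tends to $\delta$ as $z\to+\infty$ and to $0$ as $z\to-\infty$. So $h$ is not constant. After normalisation, the functions $(a+h)\phi$, $a>0$, are distinct stationary solutions. ∎

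## 6. The confining case

The next statement shows that the remaining conclusions of [3] follow from ours. Its additional ingredients are standard (compare [7, 9, 12]), and I claim no novelty for them.

Suppose that $W(x)\to-\infty$ as $|x|\to\infty$. Then $k$ is bounded by $e^{t\sup W}$ times the Gaussian kernel. The operator $-L$ has an orthonormal basis of bounded continuous eigenfunctions $\phi_j$, with eigenvalues $\lambda_0<\lambda_1\le\cdots$ and $\phi_0>0$. They satisfy $S_t\phi_j=e^{-\lambda_jt}\phi_j$; see [12].

**Corollary 8.** Let $W$ be confining and $d\ge1$. For every $\mu$, equation (1) has a unique global solution, and $u(t)\to\phi_0/\int\phi_0$ in $L^p$ for all $1\le p\le\infty$.

If moreover $\int e^{t_0W}<\infty$ for some $t_0>0$, then for $t>t_0/2$,

$$u(t,x)=\frac{\sum_ja_je^{-\lambda_jt}\phi_j(x)}{\sum_ja_jm_je^{-\lambda_jt}},\qquad a_j=\int\phi_j\,d\mu,\quad m_j=\int\phi_j.$$

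Both series converge absolutely, and $u$ is smooth in this range if $W$ is. For the polynomials of [3], every $t_0>0$ is allowed.

*Proof.* Existence and uniqueness follow from Theorem 1. Shift $W$ so that $\lambda_0=0$.

Confinement gives $W+1\le C\phi_0$. So $m(t)=\int S_t\mu$ satisfies

$$m'\le-m+C\int\phi_0\,S_t\mu\le-m+C\|\phi_0\|_\infty.$$

Hence $m$ is bounded, uniformly in $t$ and $\mu$. Since $S_t\mu\to a_0\phi_0$ in $L^2$, Fatou's lemma gives $\phi_0\in L^1$. Then (5) gives $W\phi_0\in L^1$, so $\phi_0/m_0$ is a stationary solution.

By (9), $S_t\mu\to a_0\phi_0$ in $L^1$ when $\mu$ is compactly supported. The uniform bound on $m$ extends this to every $\mu$, by approximation in total variation. Applying $S_1:L^1\to L^\infty$ gives uniform convergence, and interpolation gives the other values of $p$.

Now suppose that $\int e^{t_0W}<\infty$. By (F2) and Jensen's inequality,

$$\|S_{t_0/2}1\|_2^2=\int\mathbb E_x\,e^{A_{t_0}}\,dx\le\int e^{t_0W}<\infty.$$

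Therefore $\int|\phi_j|\le e^{\lambda_jt_0/2}\langle|\phi_j|,S_{t_0/2}1\rangle<\infty$, and $S_{t_0/2}1$ has coefficients $m_je^{-\lambda_jt_0/2}$. For $\varepsilon>0$, the function $S_\varepsilon\mu\in L^2$ has coefficients $a_je^{-\lambda_j\varepsilon}$.

The two series are Parseval's identity for

$$S_t\mu(x)=\langle S_{t/2}\delta_x,S_{t/2}\mu\rangle,\qquad \int S_t\mu=\langle S_{t_0/2}1,S_{t-t_0/2}\mu\rangle.$$

They converge absolutely by the Cauchy–Schwarz inequality. The denominator is a convergent Dirichlet series, hence analytic in $t$. Smoothness of $u$ now follows from Theorem 1. ∎
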